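\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\MM}{\mathbb{M}^{n\times n}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\Ln}{\mathcal{L}^{n}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Phase fields and piecewise rigidity]
{A short proof of the phase-field approximation of piecewise-rigid fracture energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cicalese, Focardi, and Zeppieri on the
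$\Gamma$-limit of Ambrosio-Tortorelli energies with diverging stiffness. It uses
only standard $BV$ theory and the geometric rigidity estimate for Lipschitz maps.
Slicing, quasiconvex envelopes, and polyhedral approximation are not needed, and
piecewise rigidity is proved along the way.
\end{abstract}

\maketitle

{\small
\noindent{\bf Keywords}: brittle fracture, phase fields, $\Gamma$-convergence,
piecewise rigidity, Lipschitz truncation, distance to a measure.

\vspace{6pt}\noindent{\it Mathematics Subject Classification:} 49J45, 49Q20, 74B20, 74R10.
}

\section{Introduction}

In Griffith's description of brittle fracture \cite{G}, a crack opens when the
elastic energy it releases pays for the surface it creates. In the variational
form of this principle \cite{FM}, a deformation $u$ of a body $\Om\subset\R^n$
has energy
\[
k\int_\Om W(\nabla u)\,dx+\gamma\,\Hn(J_u).
\]
Here the jump set $J_u$ represents the crack, $\gamma$ is the toughness, and
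$W\ge0$ vanishes exactly on the rotations. When the stiffness $k$ is very large,
the body can break but not stretch. It splits into at most countably many
fragments, each of which moves rigidly, and only the surface term survives.
Such deformations are called \emph{piecewise rigid}; see \cite{CGP,FS}.

Following Ambrosio and Tortorelli \cite{AT90,AT92}, one can replace the crack by
a damage variable $v\in[0,1]$, which drops to zero in a layer of width $\e$.
Cicalese, Focardi, and Zeppieri \cite[Theorem~3.3]{CFZ} proved that the thin-layer
limit and the rigid limit can be taken together. However slowly $k_\e\to+\infty$,
the functionals
\[
\int_\Om\Big(k_\e\Phi(v)W(x,\nabla u)+\frac{V(v)}{\e}+\e|\nabla v|^2\Big)dx
\]
$\Gamma$-converge to a multiple of $\Hn(J_u)$, restricted to piecewise-rigid maps.
The aim of this note is to give a simpler proof of their theorem under the same
hypotheses (Theorem~\ref{t:main}).

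The proof in \cite{CFZ} has three parts. The limit deformations are identified by
combining a semicontinuity theorem for quasiconvex integrals in $GSBV$
\cite{A94,Kr}, Zhang's result on the quasiconvex envelope of the distance from
$SO(n)$ \cite{Z}, and the piecewise-rigidity theorem of Chambolle, Giacomini, and
Ponsiglione \cite{CGP}. The lower bound is obtained by slicing. The upper bound
rests on the density of polyhedral partitions \cite{BCG}, followed by a
construction on each face and an estimate of the overlaps. Slicing and polyhedral
approximation are also used in the recent work \cite{CCGM} on related energies for
polycrystals. We replace the three parts as follows.

First, one local estimate identifies the limit deformations (Lemma~\ref{l:rig}).
It is the inequality of Friesecke, James, and M\"uller \cite{FJM} with an error
that is linear in the area of the crack. Applied along a sequence of bounded
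energy, it shows that the limit has gradient in $SO(n)$. Applied to the limit
itself, it shows that this map is piecewise rigid.

Second, the lower bound follows from the product rule for $H(v_\e)f(u_\e)$, where
$H'=2\sqrt V$ away from zero and $|f|\le1$. The factor $2$, which accounts for the
two sides of the crack, appears because $f(u)$ can jump from $-1$ to $1$.

Third, we write down a recovery sequence for an arbitrary jump set. The usual
profile is composed with the distance to the \emph{measure} $\Hn\res J_u$, rather
than to the set $J_u$, which may be dense. Its energy is computed by Fubini's
theorem and dominated convergence (Lemma~\ref{l:dist}).

Several ideas are borrowed. Cutting $u_\e$ along a level set of $v_\e$ is a device
of Ambrosio, and we use it as \cite{CFZ} does. Lipschitz truncation in $SBV$ goes
back to \cite{A94}, and the absorption of small jumps by truncating the values to
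\cite{DCL}. Estimates like Lemma~\ref{l:rig}, with the curl of a matrix field in
place of the crack, are proved in \cite{MSZ,CG}. The passage from local rigidity
to a $BV$ bound on $\nabla u$, and from there to a partition, follows \cite{CGP},
where the local estimate comes from a bound on $\operatorname{curl}\nabla u$.
Testing with bounded functions of $u$ is the idea of \cite{A95,AM}, and the
one-dimensional profile is that of \cite{MM,AT90}. The distance to a measure was
introduced for geometric inference by Chazal, Cohen-Steiner, and M\'erigot
\cite{CCM}. Lemma~\ref{l:dist} is an analogue for it of the theorem on Minkowski
content \cite[Theorem~2.104]{AFP}, with no lower density assumption.

In Section~\ref{s:wells} we observe that the proof also covers incompatible
wells. The variant in \cite{CFZ} for linearised elasticity is not treated here.

\section{Notation and preliminaries}

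\subsection{Notation}
Throughout, $n\ge1$ and $\Om\subset\R^n$ is a bounded connected open set with
Lipschitz boundary. We write $|E|=\Ln(E)$, $B_r(x)$ for open balls, $B_r=B_r(0)$,
and $\omega_k$ for the volume of the unit ball of $\R^k$. The constant $C$ may
change from line to line. Subsequences are not relabelled.

Our reference for $BV$ theory is \cite{AFP}. Jump sets $J_u$ and traces $u^\pm$
are understood in the sense of approximate limits, as in \cite[Section~4.5]{AFP},
and we set
\[
\sigma_u:=\Hn\res J_u .
\]
Let $GSBV^2(\Om,\R^n)$ be the class of maps $u\in L^1(\Om,\R^n)$ whose components
$u^j$ belong to $GSBV(\Om)$ and for which $\nabla u\in L^2$ and
$\sigma_u(\Om)<+\infty$. If $g$ is the truncation of such a component to an
interval of length $t$, then $g\in SBV(\Om)$ and
\begin{equation}\label{e:trunc}
|Dg|\le|\nabla u|\,\Ln+t\,\sigma_u .
\end{equation}
A \emph{Caccioppoli partition} of $\Om$ is an at most countable partition $(E_i)$
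with $\sum_i|D\chi_{E_i}|(\Om)<+\infty$. We use the following standard facts.

\begin{itemize}
\item[(F1)] \cite[Theorem~4.36]{AFP}. Let $u_k\in GSBV^2(\Om,\R^n)$ converge to
$u$ in $L^1$, with $\|\nabla u_k\|_{L^2}+\sigma_{u_k}(\Om)$ bounded. Then
$u\in GSBV^2(\Om,\R^n)$ and $\nabla u_k\rightharpoonup\nabla u$ in $L^2$.

\item[(F2)] \cite[Theorem~4.23]{AFP}. Let $g\in BV(\Om,\R^m)$ be bounded, with
$|Dg|\le C\,\Hn\res J$ for a Borel set $J$ of finite $\Hn$-measure. (Thus $Dg$
has only a jump part, and $\Hn(J_g\setminus J)=0$.) Then $g$ is constant on each
set of a Caccioppoli partition.

\item[(F3)] \cite[Theorem~4.17]{AFP}. Given a Caccioppoli partition $(E_i)$,
$\Hn$-a.e.\ point of $\Om$ either has density one for some $E_i$, or lies in
$\partial^*E_i\cap\partial^*E_j$ for some $i\ne j$.

\item[(F4)] There is $L=L(\Om)\ge1$ such that the following holds for all small
$r$, all $x\in\Om$, and all sets $E\subset\Om$ of finite perimeter. The fraction
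$m(x):=|E\cap B_r(x)|/|\Om\cap B_r(x)|$ satisfies
\[
\min\{m(x),1-m(x)\}\le L\,r^{1-n}\,|D\chi_E|(\Om\cap B_{Lr}(x)).
\]
This is the relative isoperimetric inequality on a ball or, near $\partial\Om$,
on a bi-Lipschitz image of a half-ball, together with
$|\Om\cap B_r(x)|\ge r^n/C$. The last bound also shows that $m$ is Lipschitz on
$\Om$.
\end{itemize}

The only other substantial result we quote is geometric rigidity without cracks.
It is \cite[Theorem~3.1]{FJM} for $p=2$; for the other exponents see \cite{CS} or
\cite[Theorem~3.1]{C}.

\begin{theorem}\label{t:FJM}
For $1<p<+\infty$ there is $C=C(n,p)$ such that every Lipschitz map
$u\colon B_1\to\R^n$ satisfies
\begin{equation}\label{e:FJM}
\min_{R\in SO(n)}\|\nabla u-R\|_{L^p(B_1)}\le C\,\|\dist(\nabla u,SO(n))\|_{L^p(B_1)}.
\end{equation}
\end{theorem}

\subsection{Piecewise-rigid maps}

\begin{definition}
We write $u\in PR(\Om)$ if $u=\sum_i\rho_i\chi_{E_i}$, where $(E_i)$ is a
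Caccioppoli partition of $\Om$ and the $\rho_i$ are rigid motions, that is,
$\rho_i(x)=R_ix+b_i$ with $R_i\in SO(n)$ and $b_i\in\R^n$.
\end{definition}

By merging sets we may always take the $\rho_i$ distinct. At a point $x$ of
$\partial^*E_i\cap\partial^*E_j$ the traces of $u$ are $\rho_i(x)$ and
$\rho_j(x)$. Two distinct rigid motions cannot agree on a hyperplane, so they
agree only on an $\Hn$-null set. Hence, by (F3), $J_u$ coincides with
$\Om\cap\bigcup_i\partial^*E_i$ up to an $\Hn$-null set. In particular $J_u$ is
countably $\Hn$-rectifiable with finite measure, $u^\pm$ are finite
$\sigma_u$-a.e., and
\begin{equation}\label{e:per}
|D\chi_{E_i}|\le\sigma_u\quad\text{in $\Om$, for every $i$.}
\end{equation}

The next lemma allows a crack in Theorem~\ref{t:FJM}. We apply that theorem with
$p=n/(n-1)$, because a small crack spoils the Lipschitz continuity of $u$ only on
a set whose volume is at most a constant times the $p$-th power of its area.

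\begin{lemma}\label{l:rig}
There is $C=C(n)$ such that, for every $u\in GSBV^2(\Om,\R^n)$ and every ball
$B_{5r}(x)\subset\Om$, some $R\in SO(n)$ satisfies
\[
\fint_{B_r(x)}|\nabla u-R|\,dy\le
C\Big(\fint_{B_{5r}(x)}\dist^2(\nabla u,SO(n))\,dy\Big)^{1/2}
+C\,\frac{\sigma_u(B_{5r}(x))}{r^{n-1}} .
\]
\end{lemma}

\begin{proof}
For $n=1$ we have $SO(1)=\{1\}$, and the claim is H\"older's inequality. Let
$n\ge2$ and $p:=n/(n-1)\le2$. By scaling we may assume $B_r(x)=B_1$. Set
\[
h:=\dist(\nabla u,SO(n))\,\chi_{B_5},\qquad
I(y):=\int_{B_5}|y-z|^{1-n}\,d\sigma_u(z),
\]
and let $Mh$ be the Hardy-Littlewood maximal function of $h$. For a constant
$\lambda=\lambda(n)>0$ chosen below, let $G$ be the set of Lebesgue points
$y\in B_1$ of $u$ at which $Mh(y)\le1$ and $I(y)\le\lambda$.

We claim that $u$, defined by its Lebesgue values, is Lipschitz on $G$. Fix
distinct points $y_1,y_2\in G$ and a component $u^j$. Put
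$t:=|u^j(y_1)-u^j(y_2)|$, and let $g$ be the truncation of $u^j$ to the interval
with endpoints $u^j(y_1)$ and $u^j(y_2)$. For $k\ge0$ put
$r_k:=2^{1-k}|y_1-y_2|$. The balls $B_{r_k}(y_i)$ lie in $B_5$, and the averages
of $g$ over them tend to $u^j(y_i)$. Moreover $B_{r_1}(y_2)\subset B_{r_0}(y_1)$.
Comparing consecutive averages by the Poincar\'e inequality, we get
\[
t\le C\sum_{i=1}^2\sum_{k\ge0}r_k^{1-n}\,|Dg|(B_{r_k}(y_i)).
\]
By \eqref{e:trunc} and $|\nabla u|\le\sqrt n+h$, each summand is at most
$Cr_k+t\,r_k^{1-n}\sigma_u(B_{r_k}(y_i))$. Since
$\sum_{k:\,r_k>s}r_k^{1-n}\le2s^{1-n}$ for $s>0$, it follows that
\[
t\le C_0|y_1-y_2|+C_0\,t\,\big(I(y_1)+I(y_2)\big),\qquad C_0=C_0(n).
\]
The choice $\lambda:=1/(4C_0)$ gives $t\le2C_0|y_1-y_2|$, which proves the claim.

Next we estimate $|B_1\setminus G|$. The maximal inequality gives
$|\{Mh>1\}|\le C\|h\|_{L^p}^p$. For $S:=B_1\cap\{I>\lambda\}$ we have
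\[
\lambda|S|\le\int_{B_5}\int_S|y-z|^{1-n}\,dy\,d\sigma_u(z)\le C|S|^{1/n}\sigma_u(B_5),
\]
so $|S|^{1/p}\le C\sigma_u(B_5)$. Thus
$|B_1\setminus G|^{1/p}\le C\big(\|h\|_{L^p}+\sigma_u(B_5)\big)$.

Let $\hat u$ be a $C$-Lipschitz extension of $u|_G$ to $B_1$. By the locality of
approximate gradients, $\nabla\hat u=\nabla u$ a.e.\ in $G$. Therefore
\[
|\nabla u-\nabla\hat u|+\dist(\nabla\hat u,SO(n))\le h+C\chi_{B_1\setminus G}
\quad\text{a.e.\ in }B_1 .
\]
Theorem~\ref{t:FJM}, applied to $\hat u$, now gives $R\in SO(n)$ with
$\|\nabla u-R\|_{L^p(B_1)}\le C\big(\|h\|_{L^p}+\sigma_u(B_5)\big)$. We conclude
by H\"older's inequality.
\end{proof}

The theorem of Chambolle, Giacomini, and Ponsiglione \cite{CGP}, in the $GSBV$
form that we need, is a quick consequence.

\begin{theorem}\label{t:PR}
If $u\in GSBV^2(\Om,\R^n)$ and $\nabla u\in SO(n)$ a.e., then $u\in PR(\Om)$.
\end{theorem}

\begin{proof}
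Let $A:=\nabla u$, and let $\varphi_r$ be a standard mollifier supported in
$B_r$. If $B_{5r}(x)\subset\Om$ and $R$ is given by Lemma~\ref{l:rig}, then
\[
|\nabla(A*\varphi_r)(x)|=|((A-R)*\nabla\varphi_r)(x)|\le Cr^{-n}\sigma_u(B_{5r}(x)).
\]
Integrating over $U'\Subset U$, with $U',U\subset\Om$ open, and letting $r\to0$,
we find $|DA|(U')\le C\sigma_u(U)$. Hence $A\in BV$ and $|DA|\le C\sigma_u$.

The map $x\mapsto A(x)x$ is then bounded and in $SBV$, with approximate gradient
$A$. So the components of $b(x):=u(x)-A(x)x$ belong to $GSBV(\Om)$, with
$\nabla b=0$ and $\Hn(J_b\setminus J_u)=0$. Applying the chain rule to their
truncations and passing to the limit gives $|D\arctan b^j|\le\pi\sigma_u$. By
(F2), the bounded map $(A,\arctan b^1,\dots,\arctan b^n)$ is constant on each set
of a Caccioppoli partition. The same is then true of $(A,b)$.
\end{proof}

\subsection{Distance to a measure}
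Let $J\subset\R^n$ be a countably $\Hn$-rectifiable Borel set with
$0<\Hn(J)<+\infty$, and let $\sigma:=\Hn\res J$. Given $\theta\in(0,1)$, define
\begin{equation}\label{e:d}
d_\e(x):=\inf\{s>0:\ \sigma(B_s(x))>\theta\e^{n-1}\}.
\end{equation}
This function is finite for small $\e$. It is $1$-Lipschitz, because
$B_s(x)\subset B_{s+|x-x'|}(x')$. Set $a_\theta:=(\theta/\omega_{n-1})^{1/(n-1)}$
if $n\ge2$, and $a_\theta:=0$ if $n=1$.

\begin{lemma}\label{l:dist}
Let $\psi\colon[0,+\infty)\to[0,+\infty)$ be bounded, have finitely many
discontinuities, and vanish on $[T,+\infty)$ for some $T>0$. Then
\[
\lim_{\e\to0}\frac1\e\int_{\R^n}\psi\Big(\frac{d_\e}{\e}\Big)dx
=\Hn(J)\int_\R\psi\Big(\sqrt{a_\theta^2+t^2}\Big)dt .
\]
\end{lemma}

\begin{proof}
Wherever $\psi(d_\e(x)/\e)\ne0$ we have $\sigma(B_{T\e}(x))>\theta\e^{n-1}$.
Multiply and divide by $\sigma(B_{T\e}(x))$, apply Fubini's theorem, and
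substitute $x=z+\e y$. With the convention $0/0=0$, this gives
\begin{equation}\label{e:fub}
\frac1\e\int_{\R^n}\psi\Big(\frac{d_\e}{\e}\Big)dx
=\int_J\int_{B_T}\frac{\psi(d_\e(z+\e y)/\e)}{\e^{1-n}\sigma(B_{T\e}(z+\e y))}\,dy\,d\sigma(z),
\end{equation}
and the integrand on the right is at most $\sup\psi/\theta$.

At $\sigma$-a.e.\ $z$ the measures $\Hn\res\frac{J-z}{\e}$ converge locally
weakly$^*$ to $\Hn\res\nu^\perp$ for some unit vector $\nu$
\cite[Theorem~2.83]{AFP}. Consequently, for all $y\in\R^n$ and $s>0$,
\[
\e^{1-n}\sigma(B_{s\e}(z+\e y))\to\Hn(\nu^\perp\cap B_s(y)).
\]
(For $n=1$ this is clear, since $J$ is finite.) Write $t:=\langle y,\nu\rangle$.
The limit is smaller than $\theta$ if $s<\sqrt{a_\theta^2+t^2}$, and larger than
$\theta$ if $s>\sqrt{a_\theta^2+t^2}$. Therefore
\[
d_\e(z+\e y)/\e\to\sqrt{a_\theta^2+t^2}.
\]
The denominator in \eqref{e:fub} tends to $\omega_{n-1}(T^2-t^2)^{(n-1)/2}$,
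which is exactly the area of the section of $B_T$ at height $t$. By dominated
convergence the inner integral tends to
$\int_{-T}^T\psi(\sqrt{a_\theta^2+t^2})\,dt$. A second application of dominated
convergence, in $z$, ends the proof.
\end{proof}

\section{Setting of the problem and main result}

The hypotheses are those of \cite[Section~3]{CFZ}. The Borel function
$W\colon\Om\times\MM\to[0,+\infty)$ vanishes on $\Om\times SO(n)$ and, for some
$\alpha>0$, satisfies
\[
W(x,A)\ge\alpha\dist^2(A,SO(n))\quad\text{for all }x\in\Om,\ A\in\MM .
\]
The function $\Phi\colon[0,1]\to[0,1]$ is increasing and lower semicontinuous,
vanishes only at $0$, and has $\Phi(1)=1$. The function
$V\colon[0,1]\to[0,+\infty)$ is continuous and vanishes only at $1$. Finally,
$k_\e\to+\infty$ as $\e\to0$. For $u\in W^{1,2}(\Om,\R^n)$ and
$v\in W^{1,2}(\Om)$ with $0\le v\le1$ we set
\[
F_\e(u,v):=\int_\Om\Big(k_\e\Phi(v)W(x,\nabla u)+\frac{V(v)}\e+\e|\nabla v|^2\Big)dx,
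\]
and we put $F_\e:=+\infty$ elsewhere in $L^1(\Om,\R^n)\times L^1(\Om)$. Whenever
$F_\e(u,v)$ is finite, Young's inequality and the monotonicity of $\Phi$ give
\begin{gather}
\int_\Om2\sqrt{V(v)}\,|\nabla v|\,dx\le F_\e(u,v),\label{e:MM}\\
\int_{\{v>\delta\}}\dist^2(\nabla u,SO(n))\,dx\le\frac{F_\e(u,v)}{\alpha k_\e\Phi(\delta)}
\qquad\text{for }0<\delta<1.\label{e:bulk}
\end{gather}

We first identify the possible limits of sequences with bounded energy.

\begin{proposition}[Limits of bounded-energy sequences]\label{p:dom}
Suppose that, along a sequence $\e\to0$, we have $u_\e\to u$ in $L^1(\Om,\R^n)$
and $\sup_\e F_\e(u_\e,v_\e)<+\infty$. Then $v_\e\to1$ in $L^1(\Om)$ and
$u\in PR(\Om)$.
\end{proposition}

\begin{proof}
Since $\int_\Om V(v_\e)\,dx\le C\e$, we have $v_\e\to1$ in measure, hence in
$L^1$. By \eqref{e:MM} and the coarea formula there are levels
$s_\e\in(\frac14,\frac12)$ such that the sets $\{v_\e>s_\e\}$ have equibounded
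perimeter in $\Om$. Let $\tilde u_\e$ be equal to $u_\e$ on $\{v_\e>s_\e\}$ and
to the identity map elsewhere. Then $\tilde u_\e\in GSBV^2(\Om,\R^n)$,
$\tilde u_\e\to u$ in $L^1$, and, by \eqref{e:bulk},
\[
\sup_\e\sigma_{\tilde u_\e}(\Om)<+\infty,\qquad
\|\dist(\nabla\tilde u_\e,SO(n))\|_{L^2(\Om)}\to0 .
\]
By (F1), $u\in GSBV^2(\Om,\R^n)$ and $\nabla\tilde u_\e\rightharpoonup\nabla u$
in $L^2$. Along a subsequence, $\sigma_{\tilde u_\e}$ converges weakly$^*$ to a
finite measure $\bar\sigma$ on $\Om$.

Fix $B_{5r}(x)\Subset\Om$ and apply Lemma~\ref{l:rig} to $\tilde u_\e$. A
subsequence of the resulting rotations converges to some $R\in SO(n)$. By weak
lower semicontinuity of the norm,
\[
\fint_{B_r(x)}\dist(\nabla u,SO(n))\,dy\le\fint_{B_r(x)}|\nabla u-R|\,dy
\le Cr^{1-n}\,\bar\sigma\big(\overline{B_{5r}(x)}\big).
\]
For a.e.\ $x$ the right-hand side is $O(r)$ as $r\to0$, by the differentiation
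theorem for measures. Hence $\nabla u\in SO(n)$ a.e., and Theorem~\ref{t:PR}
gives $u\in PR(\Om)$.
\end{proof}

We can now prove the theorem of Cicalese, Focardi, and Zeppieri.

\begin{theorem}\label{t:main}
Let $C_V:=2\int_0^1\sqrt{V(s)}\,ds$. As $\e\to0$, the functionals $F_\e$
$\Gamma$-converge in $L^1(\Om,\R^n)\times L^1(\Om)$ to
\[
F(u,v):=\begin{cases}
2C_V\,\Hn(J_u)&\text{if $u\in PR(\Om)$ and $v=1$ a.e.\ in $\Om$},\\
+\infty&\text{otherwise.}
\end{cases}
\]
\end{theorem}

\begin{proof}
\emph{Step 1: Lower bound.}
Let $(u_\e,v_\e)\to(u,v)$ in $L^1$. To prove that
$F(u,v)\le\liminf_\e F_\e(u_\e,v_\e)$, we may pass to a subsequence along which
the energies are bounded and converge to their lower limit.
Proposition~\ref{p:dom} then gives $v=1$ and $u\in PR(\Om)$. By \eqref{e:MM} we
may also assume that $2\sqrt{V(v_\e)}\,|\nabla v_\e|\,\Ln$ converges weakly$^*$
in $\Om$ to a measure $\mu$, and $\mu(\Om)\le\lim_\e F_\e(u_\e,v_\e)$.

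Fix a Lipschitz function $f\colon\R^n\to[-1,1]$ and $\delta\in(0,1)$. Put
$H(s):=2\int_\delta^{\max\{s,\delta\}}\sqrt{V(t)}\,dt$. The Sobolev functions
$z_\e:=H(v_\e)f(u_\e)$ converge to $H(1)f(u)$ in $L^1$, and
\[
|\nabla z_\e|\le2\sqrt{V(v_\e)}\,|\nabla v_\e|
+C_V\Lip(f)\Big(\sqrt n+\dist(\nabla u_\e,SO(n))\,\chi_{\{v_\e>\delta\}}\Big).
\]
The term containing the distance tends to zero in $L^2$, by \eqref{e:bulk}. Thus
$f(u)\in BV(\Om)$ and, by lower semicontinuity of the variation,
\[
H(1)\,|Df(u)|\le\mu+\sqrt n\,C_V\Lip(f)\,\Ln .
\]
Restrict this inequality to the Lebesgue-null set $J_u$ and let $\delta\to0$. We
obtain
\begin{equation}\label{e:jump}
C_V\,|f(u^+)-f(u^-)|\,\sigma_u\le\mu .
\end{equation}
Now let $f$ range over the truncations to $[-1,1]$ of the functions
$y\mapsto\ell(y^j-q)$, with $\ell\in\N$, $q\in\mathbb Q$, and $1\le j\le n$. This
family is countable, and any two distinct points of $\R^n$ are sent to $\pm1$,
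with opposite signs, by one of its members. So, up to a $\sigma_u$-null set,
$J_u$ is a countable disjoint union of Borel sets, on each of which
$|f(u^+)-f(u^-)|=2$ for a single $f$. Summing \eqref{e:jump} over these sets
gives $2C_V\Hn(J_u)\le\mu(\Om)$, as required.

\medskip
\noindent\emph{Step 2: Upper bound.}
Let $F''$ be the $\Gamma$-upper limit of $(F_\e)$. We must show that
$F''(u,1)\le2C_V\Hn(J_u)$ for every $u=\sum_i\rho_i\chi_{E_i}$ in
$PR(\Om)\cap L^1(\Om,\R^n)$, where the $\rho_i$ are distinct. If $\Hn(J_u)=0$,
then $u$ is a single rigid motion by \eqref{e:per}, and $F_\e(u,1)=0$. So assume
$\Hn(J_u)>0$. With $L$ as in (F4), fix
\[
0<\tau<1,\qquad 0<\theta<\frac{\tau^{n-1}}{3L^n}.
\]

We begin with the phase field. The function
$s\mapsto\tau+\int_0^s(V(t)+\tau)^{-1/2}dt$ maps $[0,1]$ increasingly onto an
interval $[\tau,T]$. Let $w$ be its inverse, extended by $0$ on $[0,\tau]$ and by
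$1$ on $[T,+\infty)$. Then $w$ is Lipschitz and $w'=\sqrt{V(w)+\tau}$ on
$(\tau,T)$. The function $\psi:=V(w)+(w')^2$, where $w'$ denotes the right
derivative, satisfies the hypotheses of Lemma~\ref{l:dist}, and
\begin{equation}\label{e:prof}
\int_0^{+\infty}\psi\,dt\le\tau V(0)+2\int_0^1\sqrt{V(s)+\tau}\,ds .
\end{equation}
Let $d_\e$ be given by \eqref{e:d} with $\sigma=\sigma_u$, and set
$v_\e:=w(d_\e/\e)$. Since $d_\e$ is $1$-Lipschitz, Lemma~\ref{l:dist} yields
\begin{equation}\label{e:surf}
\limsup_{\e\to0}\int_\Om\Big(\frac{V(v_\e)}\e+\e|\nabla v_\e|^2\Big)dx
\le\Hn(J_u)\int_\R\psi\Big(\sqrt{a_\theta^2+t^2}\Big)dt .
\end{equation}
In particular $\int_\Om V(v_\e)\,dx\to0$, so $v_\e\to1$ in $L^1(\Om)$.

We turn to the deformation. Let $\zeta\colon[0,1]\to[0,1]$ be Lipschitz, equal to
$0$ on $[0,\frac13]$ and to $1$ on $[\frac23,1]$. Fix $N\in\N$, put
$r:=\tau\e/L$, and define for $x\in\Om$
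\[
m_i(x):=\frac{|E_i\cap B_r(x)|}{|\Om\cap B_r(x)|},\qquad
u_\e(x):=x+\sum_{i\le N}\zeta(m_i(x))\,(\rho_i(x)-x).
\]
The maps $u_\e$ are Lipschitz and equibounded. By Lebesgue's differentiation
theorem they converge a.e., hence in $L^1$, to the map $u_N$ that equals $u$ on
$\bigcup_{i\le N}E_i$ and the identity elsewhere.

Suppose that $v_\e(x)>0$. Then $d_\e(x)>\tau\e=Lr$, so
$\sigma_u(B_{Lr}(x))\le\theta\e^{n-1}$. By (F4) and \eqref{e:per},
\[
\min\{m_i(x),1-m_i(x)\}\le L^n\tau^{1-n}\theta<\tfrac13\quad\text{for every }i .
\]
Near $x$, therefore, each $\zeta(m_i)$ with $i\le N$ is identically $0$ or
identically $1$. At most one of them equals $1$, since $\sum_im_i\le1$. Thus
$u_\e$ is a rigid motion near $x$. As $\Phi(0)=0$, it follows that
$\Phi(v_\e)W(x,\nabla u_\e)=0$ a.e.\ in $\Om$.

Hence $F''(u_N,1)$ is at most the right-hand side of \eqref{e:surf}, which does
not depend on $N$. The same bound holds for $F''(u,1)$, because $u_N\to u$ in
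$L^1$ and $\Gamma$-upper limits are lower semicontinuous. Letting $\theta\to0$
and using dominated convergence and \eqref{e:prof}, we get
\[
F''(u,1)\le2\,\Hn(J_u)\Big(\tau V(0)+2\int_0^1\sqrt{V(s)+\tau}\,ds\Big).
\]
The right-hand side tends to $2C_V\Hn(J_u)$ as $\tau\to0$.
\end{proof}

\section{Incompatible wells}\label{s:wells}

The proof uses very little about $SO(n)$, and it also gives the extension to
incompatible wells in \cite[Section~4.1]{CFZ}.

\begin{theorem}
Let $n\ge2$, and let $\K\subset\MM$ be a nonempty compact set. Suppose that
\eqref{e:FJM} holds with $\K$ in place of $SO(n)$, for some $p\in(1,n/(n-1)]$.
Then Theorem~\ref{t:main} remains true when $SO(n)$ is replaced by $\K$, both in
the hypotheses on $W$ and in the definition of $PR(\Om)$.
\end{theorem}

\begin{proof}
Three changes are needed. First, replace $\sqrt n$ by $\max_{A\in\K}|A|$, and the
identity map by $x\mapsto A_0x$ for a fixed $A_0\in\K$. Second, use the given
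exponent $p$ in the proof of Lemma~\ref{l:rig}. This is possible because
$S\subset B_1$ implies $|S|^{1/p}\le C|S|^{(n-1)/n}$, and the constants now depend
on $\K$ and $p$ as well. Third, no two matrices of $\K$ differ by a matrix of rank
one, since a map with these two gradients on two half-balls would contradict
\eqref{e:FJM}. Distinct affine maps with gradients in $\K$ therefore agree only on
an $\Hn$-null set, which is what we used to derive \eqref{e:per}.
\end{proof}

\end{document}
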